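\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Horofunction boundaries of the Heisenberg group for all sub-Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all horofunctions of the three-dimensional Heisenberg group for the sub-Finsler metric of an arbitrary norm. The boundary is a disk exactly when the norm is $C^1$, and each of the dimensions $2,3,\dots,\infty$ occurs. We also bound the dimension of the boundary in general Carnot groups, and deduce that it equals $2n$ for every polyhedral sub-Finsler metric on the $n$-th Heisenberg group.
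\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{From polygons to arbitrary norms}

A horofunction records how the distance from a point looks when that point is very far away. The horofunctions of a proper metric space form a compact boundary on which the isometries act, and no curvature assumption is needed to define it. This makes it a natural boundary for nilpotent groups. It is also hard to compute, because one must know large distances up to errors that tend to zero.

For sub-Finsler metrics on the Heisenberg group $\HH$, two cases have been worked out. Klein--Nicas \cite{KN} showed that the Euclidean norm gives a disk, also in the higher Heisenberg groups $\HH^n$. Fisher--Nicolussi Golo \cite{FNG} treated polygonal norms. There every horofunction is piecewise linear, and the boundary is a disk with two spheres attached for each vertex of the polygon. For a general norm they found the part of the boundary that comes from vertical sequences. Word metrics are studied in \cite{BF,BT}.

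Later, Fisher \cite{Fisher} asked whether the boundary of a Carnot group $\G$ always has dimension $\dim\G-1$. For a class of homogeneous distances called layered sup norms, he showed that it does on $\HH^n$, and that the dimension is smaller on filiform groups of dimension at least $8$.

In this paper we describe the boundary of $\HH$ with no hypothesis on the norm. The answer cannot be read off from the two known cases. A corner of the norm corresponds to an edge of the isoperimetrix, and the horofunctions see, at every small scale, how the isoperimetrix bends away from the two ends of that edge. Polygons do not bend there at all. In general the bending produces strictly convex profiles, and if it varies with the scale it produces families of them with any number of parameters. So the three-dimensional group $\HH$ can have a boundary of any dimension from $2$ to $\infty$.

\subsection{Outline of paper}

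Notation is fixed in \S\ref{sec:prelim}. In \S\ref{sec:dim} we work in a non-abelian Carnot group $\G$ with any homogeneous distance. Theorem~\ref{thm:bounds} says that the dimension of the boundary is at least the rank of $\G$, and that it is at most $\dim\G-1$ if the distance is semialgebraic. Hence it equals $2n$ for all polyhedral norms on $\HH^n$.

From then on we work in $\HH$. The method of \cite{FNG} cuts the unit sphere into finitely many smooth panels, which a general norm does not provide. In \S\ref{sec:caps} we use instead a single formula for the distance, as a maximum over caps of the isoperimetrix.

The main result is Theorem~\ref{thm:main} in \S\ref{sec:main}, which lists the horofunctions of an arbitrary norm and contains the main theorem of \cite{FNG} as a special case. It has three topological consequences. The boundary is a disk if and only if the norm is $C^1$ (Corollary~\ref{cor:disk}). There is a formula for its dimension, and every value in $\{2,3,\dots,\infty\}$ is taken by a strictly convex norm that is real-analytic off one line (Corollary~\ref{cor:dim}). For a class that includes all semialgebraic norms, we find the homeomorphism type (Corollary~\ref{cor:tame}). For $\HH^n$ with $n\ge2$ our results concern only the dimension, and we do not list the horofunctions.

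The action of $\HH$ on its boundary is discussed in \S\ref{sec:dyn}.

\section{Preliminaries on Carnot groups and horofunctions}\label{sec:prelim}

\subsection{Carnot groups and their horoboundaries}
We identify a Carnot group $\G$ with its stratified Lie algebra $V_1\oplus V_2\oplus\cdots$ through the exponential map. Its rank is $\dim V_1$, its identity is $e$, and its dilations are $\delta_\lambda$. A distance $d$ is \emph{homogeneous} if it is left-invariant and $\delta_\lambda$ multiplies it by $\lambda$. Put $d_e=d(e,\cdot)$ and
\[
f_p(g)=d_e(pg)-d_e(p)=d(p^{-1},g)-d(p^{-1},e).
\]
The map $p\mapsto f_p$ embeds $\G$ in $C(\G)$, with the topology of locally uniform convergence \cite[\S2.5]{FNG}. The closure $\overline\G$ of the image is compact and metrizable. The \emph{horoboundary} $\de_h\G=\overline\G\setminus\G$ is the compact set of all limits of $f_p$ as $p\to\infty$, and its elements are the \emph{horofunctions}. They are $1$-Lipschitz and vanish at $e$. We often write them only up to an additive constant.

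Dimension means covering dimension. We use its basic theory for separable metric spaces as in \cite{Eng}.

\subsection{Sub-Finsler Heisenberg groups}
Let $\omega$ be the standard symplectic form on $\R^{2n}$. The group $\HH^n$ is $\R^{2n}\times\R$ with the product
\[
(v,z)(u,t)=\bigl(v+u,\ z+t+\tfrac12\omega(v,u)\bigr),
\]
and $\HH=\HH^1$. A norm $\|\cdot\|$ on $\R^{2n}$ defines a homogeneous distance, called \emph{sub-Finsler}: $d_e(v,z)$ is the infimum of $\int\|\gamma'\|$ over Lipschitz paths $\gamma\colon[0,1]\to\R^{2n}$ from $0$ to $v$ with signed area $\frac12\int\omega(\gamma,\gamma')=z$.

The function $d_e(v,z)$ is even in $z$ and nondecreasing in $|z|$. Indeed, the path $v-\gamma(1-t)$ has the same length as $\gamma$ and the opposite area. Moreover, linear interpolation from $\gamma$ to the segment $[0,v]$ never exceeds the length of $\gamma$, and it takes the area continuously to $0$.

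\section{Dimension of the boundary in Carnot groups}\label{sec:dim}

\begin{theorem}\label{thm:bounds}
Let $d$ be a homogeneous distance on a non-abelian Carnot group $\G$. Then $\dim\de_h\G\ge\dim V_1$. If $d_e$ is semialgebraic, then $\dim\de_h\G\le\dim\G-1$.
\end{theorem}

\begin{proof}
Write $X=\de_h\G$ and $r=\dim V_1$. Fix a smooth compactly supported probability density $\chi$ on $\G$, and define a continuous map $M\colon\overline\G\to V_1^*$ by
\[
M(f)(w)=-\int_\G f(g)\,\frac{d}{dt}\Big|_{t=0}\chi\bigl((tw)g\bigr)\,dg .
\]
For $v\in V_1$ and $\eps>-1$ we have $\delta_{1+\eps}(vg)=v\,(\eps v)\,\delta_{1+\eps}g$, and so
\[
f_v(g)+\eps\, d_e(vg)=f_v\bigl((\eps v)\,\delta_{1+\eps}g\bigr).
\]
Suppose that $v\to\infty$ along a sequence in $V_1$, with $f_v\to f$ and $v/d_e(v)\to\hat v$. Taking $\eps=t/d_e(v)$ gives $f((t\hat v)g)=f(g)+t$, hence $M(f)(\hat v)=1$. Let $\overline{V_1}$ be the closure of $V_1$ in $\overline\G$. We have shown that $M$ has no zero on $X\cap\overline{V_1}$ and, by compactness, that $M(f_v)(v)>0$ for all large $v\in V_1$. In particular, $M$ maps each large sphere in $V_1$ to $V_1^*\setminus\{0\}$, and this map is not null-homotopic.

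Suppose that $\dim X\le r-1$. Then every map from a closed subset of $X$ to $S^{r-1}$ extends to $X$. So $M|_{X\cap\overline{V_1}}$ extends to a map $X\to V_1^*\setminus\{0\}$. Glue it to $M|_{\overline{V_1}}$, and extend by Tietze's theorem to $M'\colon\overline\G\to V_1^*$. The zeros of $M'$ form a compact subset of $\G$. Since $\G\ne V_1$, a large sphere in $V_1$ bounds a hemisphere in $\G$ that avoids them. This gives a null-homotopy, which is a contradiction.

Now let $d_e$ be semialgebraic. For a finite set $F\subset\G$, let $\mathrm{ev}_F\colon\overline\G\to\R^F$ be evaluation on $F$. The set
\[
S=\bigl\{\bigl((1+|p|^2)^{-1},\ \mathrm{ev}_F(f_p)\bigr):p\in\G\bigr\}
\]
is semialgebraic of dimension at most $\dim\G$. Its frontier $\overline S\setminus S$ has smaller dimension \cite[Proposition 2.8.13]{BCR} and contains $\{0\}\times \mathrm{ev}_F(X)$. As $F$ increases to a countable dense set, $X$ is the inverse limit of the compact sets $\mathrm{ev}_F(X)$. An inverse limit of compact metric spaces of dimension at most $\dim\G-1$ satisfies the same bound.
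\end{proof}

The next statement covers the asymptotic cones of all word metrics on the integer Heisenberg groups. The rearrangement in its proof is of the kind used by Stoll \cite{Stoll} and Haim-Kislev \cite{HK}.

\begin{corollary}\label{cor:poly}
For every polyhedral norm on $\R^{2n}$, we have $\dim\de_h\HH^n=2n$.
\end{corollary}

\begin{proof}
It suffices to show that $d_e$ is semialgebraic. Let $w_1,\dots,w_k$ be the vertices of the unit ball. Every vector $v$ can be written as $\sum t_jw_j$ with $t_j\ge0$ and $\sum t_j=\|v\|$. So every path can be approximated, in length and in area, by a path with the same endpoints made of segments in the directions $w_j$.

Since $\omega(w_j,w_j)=0$, the area of such a path is an affine function of the lengths of its segments in direction $w_j$. We may therefore move their total length onto one of them without decreasing the area. After doing this for each $j$, every direction is used at most once. If the steps $t_jw_j$ are taken in the order $\sigma$, the area is a quadratic polynomial $q_\sigma(t)$. By compactness and the monotonicity in $|z|$,
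\[
d_e(v,z)=\min\Bigl\{\sum t_j:\ t_j\ge0,\ \sum t_jw_j=v,\ \max_\sigma q_\sigma(t)\ge|z|\Bigr\}.
\]
This function is semialgebraic by the Tarski--Seidenberg theorem.
\end{proof}

\section{The distance function of $\HH$}\label{sec:caps}

\subsection{Caps of the isoperimetrix}
Fix any norm on $\R^2$. Put $\alpha_x=\omega(x,\cdot)$, and define the \emph{isoperimetrix}
\[
I=\{x\in\R^2:\alpha_x(v)\le\|v\|\text{ for all }v\},\qquad\text{so that}\quad\|v\|=\max_{x\in I}\alpha_x(v).
\]
An \emph{edge} is a maximal nontrivial segment in $\de I$. There are at most countably many edges, and they correspond to the corners of the unit ball. A vector $v\neq0$ is \emph{regular} if it is parallel to no edge. In that case the maximum above is attained at a single point $x(v)$.

Let $v\ne0$ and $|\tau|\le\|v\|$. The \emph{cap} at level $\tau$ is $\{x\in I:\alpha_x(v)\ge\tau\}$, and $A_v(\tau)$ is its area. Its \emph{chord} is
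\[
\{x\in I:\alpha_x(v)=\tau\}=[x^-,x^+],\qquad x^+-x^-=\ell_v(\tau)\,v,\quad \ell_v(\tau)\ge0.
\]
We call $x^+$ the forward end and $x^-$ the backward end. The function $\ell_v$ is continuous, even and concave, and $A_v'=-\ell_v$. For $|\tau|<\|v\|$ put $Z_v=A_v/\ell_v^2$.

A level $\tau<\|v\|$ is \emph{triangular} if $\ell_v$ is affine on $[\tau,\|v\|]$ and vanishes at $\|v\|$, that is, if the cap is a triangle with apex $x(v)$. If there are triangular levels, they form an interval $[\tau_*,\|v\|)$ with $\tau_*\ge0$.

\begin{lemma}\label{lem:Z}
The function $Z_v$ is constant on the triangular levels and strictly decreasing elsewhere.
\end{lemma}

\begin{proof}
It is locally Lipschitz, and $\ell_v^3Z_v'=-(\ell_v^2+2A_v\ell_v')$ almost everywhere. This is negative if $\ell_v'\ge0$. If $\ell_v'<0$, the graph of $\ell_v$ lies below its tangent line. Hence $A_v\le\ell_v^2/(2|\ell_v'|)$, with equality exactly at triangular levels.
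\end{proof}

We use the isoperimetric inequality of Wulff and Busemann \cite{Bus}. If $K\subset\R^2$ is compact and convex, with area $|K|$, and $\gamma$ is a closed Lipschitz curve with signed area $z$, then
\begin{equation}\label{eq:wulff}
\int\max_{x\in K}\omega(x,\gamma')\ \ge\ 2\sqrt{|K|\,|z|}.
\end{equation}
This is classical for simple curves. The general case follows by approximating $\gamma$ with a polygon, cutting the polygon into simple loops, and using the subadditivity of the square root.

It is known that arcs of dilates of $\de I$ lift to geodesics \cite{Ber}; see \cite{DM} for polygons. The following formula packages this fact. The idea of applying \eqref{eq:wulff} to a truncated body comes from Winterbottom's construction in capillarity theory \cite{Win}.

\begin{proposition}[Distance formula]\label{prop:formula}
We have $d_e(0,z)=2\sqrt{|I||z|}$ and, for $v\ne0$,
\begin{equation}\label{eq:formula}
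d_e(v,z)=\max_{|\tau|\le\|v\|}\Bigl(\tau+2\sqrt{|z|\,A_v(\tau)}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
The case $v=0$ follows from \eqref{eq:wulff} with $K=I$, where dilates of $\de I$ give equality. Let $v\neq0$. The case $z=0$ is clear, so assume $z>0$.

Close a path from $0$ to $v$ by the segment from $v$ to $0$, and apply \eqref{eq:wulff} with $K$ the cap at level $\tau$. The path contributes at most its length, and the segment contributes $-\tau$. This proves the inequality $\ge$.

Let $F(\tau)$ be the function being maximized. Then
\begin{equation}\label{eq:Fprime}
F'(\tau)=1-\sqrt{|z|/Z_v(\tau)},
\end{equation}
so $F$ is concave. Along $\de I$, run counterclockwise, we have $\|x'\|=\omega(x,x')$. So the counterclockwise arc from $x^-$ to $x^+$ has length $2A_v+\omega(x^-,x^+)=2A_v+\ell_v\tau$. Translating this arc and scaling it by $1/\ell_v$ gives a path from $0$ to $v$ with area $Z_v(\tau)$ and length $\tau+2A_v/\ell_v$.

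If $F$ is maximal at an interior point $\tau$, then $Z_v(\tau)=z$, and this path has length $F(\tau)$.

If $F$ is maximal at $-\|v\|$, then \eqref{eq:Fprime} gives $\ell_v(-\|v\|)\ge\mu:=\sqrt{|I|/z}$. Remove from $\de I$ a segment $\mu v$ of the chord at that level, and scale the rest by $1/\mu$. The resulting path has area $z$ and length $-\|v\|+2|I|/\mu=F(-\|v\|)$.

If $F$ is maximal at $\|v\|$, then $Z_v\ge z$ everywhere. For $\tau\ge0$ we have $A_v\le(\|v\|-\tau)\ell_v$, so the lengths of the paths above tend to $\|v\|$ as $\tau\to\|v\|$. Monotonicity in $z$ gives $d_e(v,z)\le\|v\|=F(\|v\|)$.
\end{proof}

\subsection{Terminal points and derivatives}
We call the maximizers in \eqref{eq:formula} the \emph{optimal levels} of $(v,z)$. Let $v$ be regular, let $\tau$ be optimal, and put $\mu=\ell_v(\tau)$. Since $\ell_v(\pm\|v\|)=0$, we see from \eqref{eq:Fprime} that $\tau>-\|v\|$ and that
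\begin{equation}\label{eq:mu}
\mu^2|z|=A_v(\tau),\qquad \mu\, d_e(v,z)=\omega(x^-,x^+)+2A_v(\tau)\le C,
\end{equation}
where $C$ depends only on $I$. The corresponding \emph{terminal point} of $(v,z)$ is $x^+$ if $z\ge0$, and $x^-$ if $z<0$.

For $p=(v,z)$ put $\varphi_p(u)=f_p(u,0)=d_e(v+u,z+\frac12\omega(v,u))-d_e(p)$.

\begin{lemma}\label{lem:deriv}
\begin{enumerate}[label=(\alph*)]
\item If $|z|<|z'|$, then $0\le d_e(v,z')-d_e(v,z)\le 2C(|z'|-|z|)/d_e(v,z')$.
\item On each bounded set, the functions $\varphi_p$ are uniformly Lipschitz for large $p$.
\item Suppose that $v+u$ is regular and that $\varphi_p$ has a derivative at $u$ in the direction $w$. Then, for every terminal point $x$ of $p(u,0)$,
\[
\de_w\varphi_p(u)=\alpha_x(w)+O\bigl(|u||w|/d_e(p(u,0))\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we may assume, by continuity, that $v$ is regular. Use an optimal level of $(v,z')$ as a competitor for $(v,z)$. By \eqref{eq:mu}, the difference is at most $2\mu\sqrt{|z'|}(\sqrt{|z'|}-\sqrt{|z|})\le2\mu(|z'|-|z|)$, and (a) follows. Part (b) follows from (a), because $(u',0)=(u,0)(u'-u,0)(0,-\frac12\omega(u,u'-u))$.

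For (c), write $p(u,0)=(v',z')$ and let $\tau$ be the optimal level that gives $x$. If $\tau=\|v'\|$, then the function $\alpha_x$ of the first variable touches $d_e$ from below at $(v',z')$, and the claim holds with no error.

Otherwise $z'\ne0$. With $\tau$ frozen, the expression in \eqref{eq:formula} is a $C^1$ function near $(v',z')$ that touches $d_e$ from below. By the coarea formula, the derivative of $A_{v'}(\tau)$ with respect to $v'$ is $\mu\alpha_{\bar x}$, where $\bar x$ is the midpoint of the chord. By \eqref{eq:mu}, the touching function therefore has differential $\alpha_{\bar x}\pm\mu\,dz$, where $\pm$ is the sign of $z'$. Since $x=\bar x\pm\frac\mu2v'$, we get
\[
\de_w\varphi_p(u)=\omega(\bar x,w)\pm\tfrac\mu2\omega(v,w)=\alpha_x(w)\mp\tfrac\mu2\omega(u,w).
\]
The bound on $\mu$ in \eqref{eq:mu} finishes the proof.
\end{proof}

By (a), horofunctions do not depend on the last coordinate, as was shown in \cite[\S2.7]{FNG}. We regard them as functions $h=\lim\varphi_{p_n}$ on $\R^2$. By (b), (c) and dominated convergence, $h$ can be found by computing the limits of the terminal points of $p_n(u,0)$.

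\subsection{Vertical sequences}
The formula gives a short proof of \cite[Theorem 4.1]{FNG}.

\begin{proposition}\label{prop:vert}
If $v_n\to-w$ and $|z_n|\to\infty$, then $\varphi_{(v_n,z_n)}(u)\to\|w\|-\|u-w\|$.
\end{proposition}

\begin{proof}
Let $v\neq0$ be bounded, let $|z|\to\infty$, and write an optimal level as $\theta\|v\|$. Then $\theta\to-1$, since otherwise the cap would miss a definite part of $I$. By \eqref{eq:formula}, $-\|v\|\le d_e(v,z)-d_e(0,z)\le\theta\|v\|$. So $d_e(v,z)=d_e(0,z)-\|v\|+o(1)$, and we conclude with Lemma~\ref{lem:deriv}(a).
\end{proof}

\section{Horofunctions in arbitrary sub-Finsler metrics on $\HH$}\label{sec:main}

\subsection{Geometry at the end of an edge}\label{sec:flags}
A \emph{flag} is an ordered pair $(a,b)$ such that $[a,b]$ is an edge of $I$. It is \emph{positive} if the edge runs counterclockwise from $a$ to $b$. We write $x_s=a+s(b-a)$.

Coordinates \emph{adapted} to the flag are linear coordinates that preserve area, in which $b-a=(1,0)$ and $I$ lies above the edge. If the flag is positive, they also preserve $\omega$. Writing points as $a+(X,Y)$, the left side of $I$ is a graph $X=-\rho(Y)$, where $\rho$ is continuous and concave and $\rho(0)=0$. For small $\tau>0$ define
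\[
N(\tau)=N_{ab}(\tau)=2\tau\rho(\tau)-\tau^2\rho'(\tau)-2\int_0^\tau\rho,
\]
where $\rho'$ is the right derivative. This is twice the area of the region between $\de I$, the line of the edge, and the supporting line at height $\tau$. It does not depend on the choice of adapted coordinates.

As measures, $dN=-\tau^2d\rho'$, so $N$ is nondecreasing. Concavity gives $\tau\rho'(\tau)\to0$, so $N(\tau)=o(\tau)$ as $\tau\to0$. The mean $m(\tau)=\tau^{-1}\int_0^\tau\rho$ satisfies
\begin{equation}\label{eq:m}
\tau m'(\tau)=\rho(\tau)-m(\tau)\to0\quad(\tau\to0),\qquad m''(\tau)=-N(\tau)/\tau^3\quad\text{a.e.}
\end{equation}
The flag is \emph{flat} if $N$ vanishes near $0$, that is, if a second edge ends at $a$.

Consider the nondecreasing functions $\nu\colon(0,1)\to[0,\infty]$, up to equality almost everywhere and with convergence almost everywhere. By Helly's theorem they form a compact metrizable space. Put $s_\nu=\sup\{s:\nu(s)<\infty\}$, with $s_\nu=0$ for $\nu\equiv\infty$. For $r\in[0,1]$, let $\nu_r$ be $0$ on $(0,r)$ and $\infty$ on $(r,1)$. The set of \emph{profiles} of the flag is
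\[
\T_{ab}=\begin{cases}
\{\nu_r:r\in[0,1]\}&\text{if the flag is flat,}\\
\bigl\{\lim_n c_nN(\eps_n\,\cdot):\ c_n>0,\ \eps_n\to0^+\bigr\}&\text{otherwise.}
\end{cases}
\]
It is compact, by a diagonal argument, and it contains $0$. The second line imitates the tangent measures of Preiss \cite{Pre}, except that infinite values are allowed.

If $s_\nu>0$, a \emph{potential} of $\nu$ is a function $\psi$ on $(0,s_\nu)$ whose derivative is a primitive of $\nu(s)/s^3$. Potentials are convex, and they are unique up to adding an affine function.

\begin{remark}\label{rem:flip}
As in \cite{FNG}, a reflection halves the number of cases. Let $\Theta$ be a linear involution of $\R^2$ with determinant $-1$. Then $(v,z)\mapsto(\Theta v,-z)$ is an isometric automorphism onto $\HH$ with the norm $\|\Theta\,\cdot\|$. The map $x\mapsto-\Theta x$ carries $I$, its caps, its terminal points, its flags and their functions $N$ to those of the new norm, and $\alpha_x\circ\Theta=\alpha_{-\Theta x}$. It exchanges positive and negative flags.
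\end{remark}

\subsection{The theorem}

\begin{theorem}[The horofunction boundary for an arbitrary norm]\label{thm:main}
Let $d$ be the sub-Finsler metric on $\HH$ given by any norm on $\R^2$. Up to additive constants, the horofunctions of $(\HH,d)$ are exactly the functions $(u,t)\mapsto h(u)$ in the following list.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $h(u)=-\|u-w\|$, where $w\in\R^2$.
\item $h=\alpha_x$, where $x\in\de I$.
\item $h=\min\{\alpha_a,\ \alpha_{x_s}+c\}$, where $(a,b)$ is a flag, $s\in(0,1]$ and $c\in\R$.
\item $\displaystyle h=\sup_{0<s<s_\nu}\bigl(\alpha_{x_s}-\psi(s)\bigr)$, where $(a,b)$ is a flag, $\nu\in\T_{ab}$ has $s_\nu>0$, and $\psi$ is a potential of $\nu$.
\end{enumerate}
\end{theorem}

For a polygon every flag is flat, so (H4) reduces to $\max\{\alpha_a,\alpha_{x_s}+c\}$. Then (H3) and (H4) give the families $\psi_i^\wedge,\xi_i^\wedge$ and $\psi_i^\vee,\xi_i^\vee$ of \cite[Theorem 5.4]{FNG}.

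In general, put $y=\omega(b-a,u)$, so that $\alpha_{x_s}(u)=\alpha_a(u)+sy$. The function in (H4) is $\alpha_a(u)+g(y)$, where $g$ is the Legendre transform of $\psi$. Thus, with $|\cdot|$ denoting Lebesgue measure,
\begin{equation}\label{eq:legendre}
g'(y)=\bigl|\{s\in(0,s_\nu):\psi'(s)<y\}\bigr|\quad\text{for a.e. }y.
\end{equation}
In particular, for a given flag, $h$ determines $s_\nu$, $\psi'$ and $\nu$.

\begin{example}\label{ex:stadium}
Let $\|u\|=\sqrt{u_1^2+u_2^2}+\frac12|u_2|$. Then $I$ is the sum of the unit disk and a horizontal unit segment, and $N(\tau)$ is asymptotic to a multiple of $\tau^{3/2}$. The potentials $-2\kappa\sqrt s$, for $\kappa>0$, give the horofunctions
\[
u_1-\tfrac12u_2+g_\kappa(u_2),\qquad g_\kappa(y)=\begin{cases}\kappa^2/|y|&y\le-\kappa,\\ y+2\kappa&y\ge-\kappa.\end{cases}
\]
\end{example}

We state the topological consequences now and prove them in \S\ref{sec:top}. Let $\D$ be the closure of the family (H1).

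\begin{corollary}\label{cor:disk}
The set $\D$ is a closed disk. The whole boundary $\de_h\HH$ is homeomorphic to a disk if and only if the norm is $C^1$ away from the origin, and in that case $\de_h\HH=\D$.
\end{corollary}

\begin{corollary}\label{cor:dim}
For every norm,
\[
\dim\de_h\HH=\max\Bigl\{2,\ 1+\sup_{(a,b)}\dim\T_{ab}\Bigr\},
\]
where the second entry is omitted if there are no flags. For each $k\in\{2,3,\dots,\infty\}$ there is a strictly convex norm, real-analytic outside one line, for which $\dim\de_h\HH=k$.
\end{corollary}

Say that a flag has \emph{index} $\beta\in(0,\infty]$ if $N(\eps s)/N(\eps)\to s^\beta$ as $\eps\to0$ for all $s\in(0,1)$, where $s^\infty=0$. Flat flags are given the index $\infty$. If the norm is semialgebraic, then there are finitely many edges, and the Puiseux expansion of $\rho$ shows that every flag has an index.

\begin{corollary}\label{cor:tame}
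Suppose that $I$ has $E<\infty$ edges and that every flag has an index. Then $\de_h\HH$ is obtained from $\D$ as follows. For each edge $[a,b]$, glue a meridian of a $2$-sphere to the arc of $\de\D$ from $\alpha_a$ to $\alpha_b$. To the opposite meridian, glue a meridian of a second sphere, unless both flags of the edge have index $3$. In that case, glue a boundary arc of a disk instead.

If $E_3$ edges are of this last kind, then $\de_h\HH$ is homotopy equivalent to a wedge of $2E-E_3$ two-spheres.
\end{corollary}

For instance, the norm of Example~\ref{ex:stadium} gives four spheres. If $I$ is a round disk truncated by two parallel chords, we get two.

\subsection{Linear horofunctions}\label{sec:cases}
We begin the proof of Theorem~\ref{thm:main}. Let $p_n=(v_n,z_n)\to\infty$ with $\varphi_{p_n}\to h$. We pass to subsequences freely. If $v_n$ is bounded, Proposition~\ref{prop:vert} gives exactly the family (H1). So assume that
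\[
\|v_n\|\to\infty,\qquad v_n/\|v_n\|\to\hat v,\qquad |z_n|/\|v_n\|^2\to\zeta\in[0,\infty].
\]
For fixed $u$, the points $p_n(u,0)=(v_n(u),z_n(u))$ have the same limits $\hat v$ and $\zeta$. If $\zeta>0$, then $z_n(u)$ eventually has the sign of $z_n$, and by Remark~\ref{rem:flip} we may take this sign to be positive. For almost every $u$, all the $v_n(u)$ are regular.

Let $S\subset[-1,1]$ be the set of optimal levels of $(\hat v,\zeta)$, with $S=\{-1\}$ if $\zeta=\infty$. By homogeneity and the continuity of the areas in \eqref{eq:formula}, the optimal levels of $p_n(u,0)$, divided by $\|v_n(u)\|$, accumulate only on $S$. By \eqref{eq:Fprime} and Lemma~\ref{lem:Z}, we are in one of four cases.
\begin{itemize}[leftmargin=3em]
\item[(L)] $S=\{\theta\}$, and either $|\theta|<1$ or $\hat v$ is regular.
\item[(E1)] $S=\{-1\}$, and $\hat v$ is parallel to an edge.
\item[(E2)] $S=[\theta_*,1]$, where $[\theta_*,1)$ is the interval of triangular levels of $\hat v$.
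\item[(E3)] $S=\{1\}$, and $\hat v$ is parallel to an edge.
\end{itemize}
Theorem~\ref{thm:main} follows from the four propositions below, one for each case. By Remark~\ref{rem:flip}, it is enough to realize (H3) and (H4) for positive flags.

\begin{proposition}\label{prop:lin}
In case \textup{(L)}, $h$ belongs to \textup{(H2)}. Every function in \textup{(H2)} is a horofunction.
\end{proposition}

\begin{proof}
If $|\theta|<1$, then $\zeta>0$, and the terminal points converge to the forward end $x$ of the chord of $\hat v$ at level $\theta$. If $|\theta|=1$, that chord is a single point $x$, and again they converge to $x$. By Lemma~\ref{lem:deriv}, $h=\alpha_x$.

Conversely, let $x\in\de I$ and $p_n=(nx,n^2Z_x(0))$. The chord of $x$ at level $0$ is $[-x,x]$. We have $S=\{0\}$, and hence the limit $\alpha_x$, unless the level $0$ is triangular. That happens only when $I$ is a parallelogram and $x$ is a vertex. Since $\de_h\HH$ is closed, these four points are covered too.
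\end{proof}

\subsection{Horofunctions along edges}
In the remaining cases a positive flag $(a,b)$ appears, and we use coordinates adapted to it. Then $y=\omega(b-a,u)$ is the second coordinate of $u$.

\begin{proposition}[Concave horofunctions]\label{prop:concave}
In case \textup{(E1)}, $h$ belongs to \textup{(H2)} or \textup{(H3)}. Every function in \textup{(H3)} is a horofunction.
\end{proposition}

\begin{proof}
Here $\zeta>0$. Let $(a,b)$ be the positive flag such that $-\hat v$ is a positive multiple of $b-a$. The optimal chords $[x^-,x^+]$ of $p_n(u,0)$ accumulate on $[a,b]$, and the areas of their caps tend to $|I|$. By \eqref{eq:mu},
\[
x^+-x^-\to\sqrt{|I|/\zeta}\;\hat v=-r(b-a)\qquad\text{for some }r\in[0,1].
\]
The direction of $v_n(u)$ tends to $(-1,0)$. Suppose that its second coordinate is positive. We claim that $x^+\to a$. If a subsequence converged to another point of $[a,b]$, then $v_n(u)$ would eventually lie between the directions from $x^+$ to $a$ and from $x^+$ to the center of $I$. So $x^++tv_n(u)\in I$ for small $t>0$, which is impossible for a forward end.

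If the second coordinate is negative, the same argument applied to $-v_n(u)$ gives $x^-\to b$. Hence $x^+\to x_{1-r}$.

Let $y_0=-\lim\omega(b-a,v_n)\in[-\infty,\infty]$. We have shown that $dh=\alpha_a$ for $y>y_0$ and that $dh=\alpha_{x_{1-r}}$ for $y<y_0$. So $h$ is linear, or
\[
h=\alpha_a+\min\{0,(1-r)(y-y_0)\}.
\]

Conversely, given $r\in[0,1)$ and $y_0\in\R$, take $v_n=(-n,-y_0)$, and take $z_n>0$ so that $\zeta=|I|/(r\|b-a\|)^2\in(0,\infty]$. Since $\ell_{\hat v}(-1)=\|b-a\|$, Lemma~\ref{lem:Z} gives $Z_{\hat v}<\zeta$ on $(-1,1)$. So we are in case (E1), with the prescribed $r$ and $y_0$.
\end{proof}

In cases (E2) and (E3), the terminal points will accumulate on $[a,b]$. By Lemma~\ref{lem:deriv}, it follows that $h=\alpha_a+g(y)$ for some Lipschitz function $g$. To find $g$ we restrict to $u=(0,y)$. Write
\[
v_n=(\xi_n,-\eta_n),\qquad W_n=\tfrac12\xi_n\eta_n-z_n.
\]
In both cases $\xi_n\to+\infty$, so $v_n(u)$ is regular for all but countably many $y$. Writing $p_n(u,0)=((\xi,-\eta),z)$ and $W=\frac12\xi\eta-z$, we find
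\begin{equation}\label{eq:W}
\xi=\xi_n,\qquad\eta=\eta_n-y,\qquad W=W_n-\xi_ny.
\end{equation}
Let $\sigma_n(y)$ be the $X$-coordinate of a terminal point of $p_n(u,0)$. If $\sigma_n$ converges almost everywhere, then its limit is $g'$, by Lemma~\ref{lem:deriv}.

\begin{proposition}[Convex horofunctions: two edges meet]\label{prop:flat}
In case \textup{(E2)}, $h$ belongs to \textup{(H2)} or \textup{(H4)}. Every function in \textup{(H4)} with a flat flag is a horofunction.
\end{proposition}

\begin{proof}
Here $\zeta>0$. The cap of $\hat v$ at level $\theta_*$ is a triangle. Its apex $a$ is the first point of a flat positive flag $(a,b)$, and the forward end of its chord is $x_r$ for some $r\in(0,1]$. The terminal points accumulate on $[a,x_r]$. Choose the adapted coordinates so that $\rho=0$ near $0$, and let $y_0=\lim W_n/\xi_n\in[-\infty,\infty]$.

Fix $\theta\in(\theta_*,1)$. For $v=(\xi,-\eta)$ with direction close to $\hat v$, the level $\theta\|v\|$ is triangular. Its cap is a right triangle with legs $\ell_v\xi$ and $\ell_v\eta$, so $Z_v=\frac12\xi\eta$ on the triangular levels.

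If $y<y_0$, then eventually $W>0$, that is, $0<z<Z_v$ at all levels. The optimal level is $\|v\|$ and the terminal point is $a$.

If $y>y_0$, then eventually $W<0$, and the optimal level is less than $\theta\|v\|$. As $\theta>\theta_*$ was arbitrary, the terminal points converge to $x_r$.

So $h$ is linear, or $g(y)=r\max\{0,y-y_0\}$. The latter is (H4) with $\nu=\nu_r$ and $\psi(s)=y_0s$.

Conversely, let $(a,b)$ be flat and positive, and let $[a',a]$ be the other edge at $a$. Given $r\in(0,1]$ and $y_0\in\R$, take $v_n=n(x_r-a')$ and $W_n=\xi_ny_0$. The largest triangular cap of $\hat v$ has chord $[a',x_r]$, and $\zeta$ is the value of $Z_{\hat v}$ at its level. So we are in case (E2), with the prescribed $r$ and $y_0$.
\end{proof}

\begin{proposition}[Convex horofunctions: the direction of an edge]\label{prop:convex}
In case \textup{(E3)}, $h$ belongs to \textup{(H2)} or \textup{(H4)}. Every function in \textup{(H4)} with a non-flat flag is a horofunction.
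\end{proposition}

\begin{proof}
Let $(a,b)$ be the positive flag such that $\hat v$ is a positive multiple of $b-a$. Then $\eta_n/\xi_n\to0$. The terminal points and the points $x(v_n(u))$ accumulate on $[a,b]$. So they eventually lie on an arc of $\de I$ slightly larger than $[a,b]$, which contains no antipodal pair. We order this arc counterclockwise.

\smallskip
\emph{Step 1: locating the terminal point.} Fix $s\in(0,1)$ and $y$. Let $v=(\xi,-\eta)$, $z$ and $W$ be as in \eqref{eq:W}, with $v$ regular and $n$ large, and suppose that $\eta>0$. The chord of $v$ with forward end $x_s$ has a backward end of height $Y=O(\eta/\xi)$. This end lies to the left of $x_s$, so it is $a+(-\rho(Y),Y)$. If $\mu$ is the value of $\ell_v$ for this chord, then $\mu\xi=s+\rho(Y)$ and $\mu\eta=Y$. In particular,
\begin{equation}\label{eq:Y}
Y=\frac\eta\xi\bigl(s+\rho(Y)\bigr)=\frac\eta\xi\bigl(s+o(1)\bigr).
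\end{equation}
By \eqref{eq:m}, the area of the cap is
\[
\int_0^Y\bigl(s+\rho(t)\bigr)\,dt-\tfrac12Y\bigl(s+\rho(Y)\bigr)=\tfrac12\mu^2\xi\eta-Y^2m'(Y).
\]
So $Z_v=\frac12\xi\eta-\eta^2m'(Y)$ at this level.

On our arc, backward ends come before $x(v)$. Forward ends come after $x(v)$, and they advance as the level decreases. If $z>Z_v$, then by \eqref{eq:Fprime} the optimal levels are lower than that of $x_s$, so the terminal point comes after $x_s$. If $0\le z<Z_v$, they are higher, so it comes before $x_s$. It also comes before $x_s$ if $z<0$. Put
\[
\Lambda_n(s,y)=\frac{W_n}{\xi_n}-\frac{(\eta_n-y)^2}{\xi_n}\,m'(Y).
\]
By \eqref{eq:W}, the condition $z>Z_v$ is equivalent to $y>\Lambda_n(s,y)$. We conclude that
\begin{equation}\label{eq:compare}
y>\Lambda_n(s,y)\ \Rightarrow\ \sigma_n(y)\ge s-o(1),\qquad
y<\Lambda_n(s,y)\ \Rightarrow\ \sigma_n(y)\le s+o(1).
\end{equation}
The case $\eta<0$ reduces to this one by Remark~\ref{rem:flip} with $\Theta(X,Y)=(X,-Y)$. The reflection changes the signs of $y$, $\eta$, $z$ and $W$, replaces $s$ by $1-s$, and replaces the flag $(a,b)$ by $(b,a)$.

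\smallskip
\emph{Step 2: $\eta_n$ is bounded.} By \eqref{eq:Y} and \eqref{eq:m},
\[
\frac{\eta^2}{\xi}m'(Y)=\frac{\eta\,Ym'(Y)}{s+\rho(Y)}\to0 .
\]
So, for each $s$ and for either sign of $\eta$, the threshold in \eqref{eq:compare} tends to $y_0=\lim W_n/\xi_n$. Hence $g'=0$ for $y<y_0$ and $g'=1$ for $y>y_0$. Thus $h$ is linear, or it is (H4) with $\nu=0$. The choice $v_n=(n,0)$, $z_n=-ny_0$ realizes any $y_0\in\R$.

\smallskip
\emph{Step 3: $\eta_n$ is unbounded.} After a reflection we may assume that $\eta_n\to+\infty$. Put $\eps_n=\eta_n/\xi_n\to0$ and
\[
\Lambda_n(s)=\frac{W_n}{\xi_n}-\frac{\eta_n^2}{\xi_n}\,m'(\eps_ns),\qquad0<s<1.
\]
By \eqref{eq:m}, this function is nondecreasing and locally Lipschitz, with
\begin{equation}\label{eq:key}
\Lambda_n'(s)=\xi_nN(\eps_ns)/s^3\quad\text{a.e.}
\end{equation}
Let $0<s'<s<s''<1$. By \eqref{eq:Y}, eventually $\eps_ns'<Y<\eps_ns''$. Replacing $(\eta_n-y)^2$ by $\eta_n^2$ changes $\Lambda_n(s,y)$ by $O(\eps_n|m'(Y)|)=O(Y|m'(Y)|)=o(1)$. Since $m'$ is nonincreasing,
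\[
\Lambda_n(s')-o(1)\le\Lambda_n(s,y)\le\Lambda_n(s'')+o(1).
\]
By Helly's theorem, we may assume that $\Lambda_n\to\Lambda$ and $\xi_nN(\eps_n\,\cdot)\to\nu$ pointwise, where $\Lambda$ takes values in $[-\infty,\infty]$. Then $\nu\in\T_{ab}$; if the flag is flat, $\nu=0$. Now \eqref{eq:compare} shows that, for all but countably many $y$,
\[
\sigma_n(y)\to\bigl|\{s\in(0,1):\Lambda(s)<y\}\bigr|.
\]

If $\Lambda$ is finite at no more than one point, this limit does not depend on $y$, and $h$ is linear. Otherwise $\Lambda$ is finite on some interval $[s',s'']$. By \eqref{eq:key} and Fatou's lemma, $s_\nu\ge s''$. By bounded convergence, $\Lambda$ is a primitive of $\nu(s)/s^3$ on $(0,s_\nu)$. By Fatou's lemma again, $\Lambda=+\infty$ on $(s_\nu,1)$. So $\Lambda=\psi'$ on $(0,s_\nu)$ for a potential $\psi$ of $\nu$, and \eqref{eq:legendre} shows that $h$ is the function in (H4).

\smallskip
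\emph{Step 4: every profile occurs.} Let $(a,b)$ be positive and not flat, let $\nu=\lim c_nN(\eps_n\,\cdot)$ have $s_\nu>0$, and let $\psi$ be a potential of $\nu$. By Step 2 we may assume $\nu\ne0$. Since $N(\tau)=o(\tau)$, this forces $c_n\eps_n\to\infty$.

Take $\xi_n=c_n$ and $\eta_n=c_n\eps_n$, and choose $W_n$ so that $\Lambda_n(s_\nu/2)=\psi'(s_\nu/2)$. By \eqref{eq:m}, $W_n/\xi_n=O(1)+o(\eta_n)$, so $z_n=O(\xi_n\eta_n)=o(\xi_n^2)$. Thus $\zeta=0$ and we are in case (E3). Step 3 applies with $\Lambda=\psi'$ on $(0,s_\nu)$, and it gives the required function.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Topology of the boundary}\label{sec:top}
Each edge $[a,b]$ gives three arcs in $\de_h\HH$ from $\alpha_a$ to $\alpha_b$. The first is $L=\{\alpha_x:x\in[a,b]\}$. The other two are the closure $B^\wedge$ of the family $\min\{\alpha_a,\alpha_b+c\}$ and the closure $B^\vee$ of the family $\max\{\alpha_a,\alpha_b+c\}$, where $c\in\R$.

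\begin{proof}[Proof of Corollary~\ref{cor:disk}]
The differential of $u\mapsto-\|u-w\|$ is $\alpha_{x(w-u)}$ almost everywhere. If $w\to\infty$ with a regular limit direction $\hat w$, the limit function is therefore $\alpha_{x(\hat w)}$. If the limit direction is that of $b-a$ for a positive flag, then $x(w-u)$ tends to $a$ or $b$ according to the sign of $\omega(b-a,w-u)$, and the limit function lies in $B^\wedge$.

We use a variant of the moment maps known for polyhedral normed spaces \cite{JS}. Let $\chi$ be the standard Gaussian density, and define $M\colon\D\to I$ by $\alpha_{M(h)}=\int\chi\,dh$. Integration by parts shows that $M$ is continuous. On (H1), $\alpha_{M(h)}$ is the differential at $w$ of $\|\cdot\|*\chi$. This function has a positive definite Hessian, so $M$ maps (H1) injectively onto an open subset of the interior of $I$. The limit functions just found are mapped injectively into $\de I$, with each $B^\wedge$ going onto its edge. Since $M(\D)$ is compact and the interior of $I$ is connected, $M$ is onto. So $M$ is a homeomorphism, and $\de\D$ consists of the arcs $B^\wedge$ and the $\alpha_x$ with $x$ on no edge.

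The norm is $C^1$ away from the origin exactly when $I$ has no edge. In that case Theorem~\ref{thm:main} gives $\de_h\HH=\D$.

Suppose that $(a,b)$ is a flag. The parametrization $(s,y_0)\mapsto\alpha_a+\min\{0,s(y-y_0)\}$ of (H3), normalized at $0$, extends continuously to $[0,1]\times[-\infty,\infty]$. It collapses the two adjacent sides $s=0$ and $y_0=-\infty$ to $\alpha_a$, and it is injective elsewhere. So the closure of (H3) is a disk bounded by $L\cup B^\wedge$. The disks for $(a,b)$ and $(b,a)$ have disjoint interiors, because a function in the first interior has $\alpha_a$ as a piece and one in the second does not. Together they form a $2$-sphere, which cannot be embedded in a disk.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
The families (H1)--(H3) are covered by countably many disks and a circle. Fix a flag. The compact sets
\[
\T^j=\{\nu\in\T_{ab}:\nu\le j\text{ a.e. on }(0,1/j)\},\qquad j\ge1,
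\]
cover all of $\T_{ab}$ except the point $\nu\equiv\infty$. Send $(\nu,y_0)\in\T^j\times\R$ to the function in (H4) with $\psi'(1/(2j))=y_0$. By \eqref{eq:legendre}, this map is continuous and injective. So (H4) is a countable union of homeomorphic copies of the spaces $\T^j\times[0,1]$. For a nonempty compact metric space $T$, we have $\dim(T\times[0,1])=\dim T+1$ \cite{Hur}. The formula now follows from the countable sum theorem.

For the examples, choose rationally independent numbers $\lambda_j\in[1,2]$, where $j$ runs over $1,\dots,k-2$, or over all positive integers if $k=\infty$. For $\theta$ in the torus $\mathbb T^{k-2}$, put
\[
q_\theta(t)=\sum_j2^{-j-1}\sin(\lambda_jt+\theta_j),\qquad N_0(\tau)=\tau^{3/2}e^{q_0(\log\tau)},\qquad \kappa(\tau)=N_0'(\tau)/\tau^2 .
\]
Since $|q_0'|\le1$, the function $\kappa$ is positive and comparable to $\tau^{-3/2}$. It is also real-analytic. So there is a continuous, even, concave function $R$ on $[-1,1]$ with
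\[
R(\pm1)=\tfrac12,\qquad R''(Y)=-\kappa(1+Y)-\kappa(1-Y),
\]
and $R'$ is infinite at $\pm1$. Let $I=\{(X,Y):|Y|\le1,\ |X|\le R(Y)\}$. Its boundary is a $C^1$ curve made of two horizontal edges and two analytic arcs of positive curvature. So the associated norm is strictly convex, and it is real-analytic off the horizontal axis.

For all four flags, $dN=-\tau^2d\rho'$ gives $N(\tau)=N_0(\tau)+O(\tau^3)$. Hence
\[
\eps^{-3/2}N(\eps s)=s^{3/2}e^{q_\theta(\log s)}+o(1),\qquad\text{where }\theta_j=\lambda_j\log\eps .
\]
By Kronecker's theorem, these $\theta$ accumulate on the whole torus as $\eps\to0$. Therefore
\[
\T_{ab}=\{0,\infty\}\cup\bigl\{c\,s^{3/2}e^{q_\theta(\log s)}:\ 0<c<\infty,\ \theta\in\mathbb T^{k-2}\bigr\}.
\]
The parametrization by $(c,\theta)$ is continuous. It is injective, because the mean values of $\log c+q_\theta(t)$ against $1$ and $e^{-i\lambda_jt}$ over $t<0$ determine $c$ and $\theta_j$. By the sum theorem $\dim\T_{ab}=k-1$, and so $\dim\de_h\HH=k$.
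\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tame}]
The first sphere of each edge was found in the proof of Corollary~\ref{cor:disk}. It meets $\D$ in $B^\wedge$, and its opposite meridian is $L$. We show that, for each flag, the closure of (H4) is a disk bounded by $L\cup B^\vee$.

Suppose that the index is $\infty$. If the flag is not flat, no profile is positive and finite at two different points, and $c_n=1/N(\eps_nr)$ gives the profile $\nu_r$ for $0<r<1$. So $\T_{ab}=\{\nu_r:r\in[0,1]\}$, flat or not. The argument used for (H3) then applies, with $\max$ in place of $\min$.

If the index is $\beta<\infty$, then $\T_{ab}=\{cs^\beta:c\in[0,\infty]\}$. Thus $\psi'=y_0+cP$, where $P$ is a fixed primitive of $s^{\beta-3}$ and $(y_0,c)\in\R\times[0,\infty)$. The line $c=0$ gives the interior of the arc $B^\vee$. If $(y_0,c)\to\infty$ with $y_0/c\to t\in[-\infty,\infty]$, then by \eqref{eq:legendre} the derivative $g'$ tends to the constant $|\{s:P(s)<-t\}|$. So the parametrization extends continuously to the radial compactification of the half-plane, and it maps the arc at infinity monotonically onto $L$. It is injective, except that it may collapse two disjoint boundary arcs to $\alpha_a$ and $\alpha_b$. Its image is therefore a disk bounded by $L\cup B^\vee$.

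It remains to compare the disks of $(a,b)$ and $(b,a)$. Let their indices be $\beta$ and $\beta'$. Functions in the interior of a disk are piecewise linear exactly when the index is $\infty$, and if both indices are $\infty$ the interiors are disjoint as for (H3). If both are finite, a common interior point requires $cs^{\beta-3}=c'(1-s)^{\beta'-3}$ on $(0,1)$ with $c,c'>0$. This forces $\beta=\beta'=3$, and then the two disks coincide. In all other cases they form a sphere.

Functions that are both convex and concave are linear, and the differentials of the functions attached to an edge lie in that edge. So there are no further intersections. Gluing a sphere along an arc adds one sphere to the homotopy type, and gluing a disk along a boundary arc adds nothing.
\end{proof}

\begin{remark}
Infinite-dimensional boundaries occur on every $\HH^n$, so Corollary~\ref{cor:poly} does not extend to all norms. Let $d^1$ be a sub-Finsler distance on $\HH$ with norm $\|\cdot\|$, and let $d^2$ be the sub-Riemannian distance on $\HH^{n-1}$. For the norm $\|v\|+K|v'|$ on $\R^2\oplus\R^{2n-2}$,
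\[
d_e(v,v',z)=\min_t\bigl(d^1_e(v,z-t)+Kd^2_e(v',t)\bigr).
\]
If $Kd_e^2(0,1)>d_e^1(0,1)$, the triangle inequality keeps the minimizing $t$ bounded when $v'$ is bounded. By Lemma~\ref{lem:deriv}(a), we then have $d_e(v,v',z)=d_e^1(v,z)+K|v'|+o(1)$ as $(v,z)\to\infty$. So $h(u)\mapsto h(u)+K|u'|$ embeds $\de_h(\HH,d^1)$ in $\de_h\HH^n$.
\end{remark}

\section{Dynamics of the action on the boundary}\label{sec:dyn}

An element $(w,t)\in\HH$ sends a horofunction $h$ to $h(\cdot-w)-h(-w)$. We check which of the polygonal results of \cite[\S6]{FNG} hold for all norms.

\subsection{Busemann functions}

\begin{proposition}
For every norm, the Busemann functions of geodesic rays in $\HH$ are exactly those of geodesic rays in the normed plane.
\end{proposition}

\begin{proof}
Let $\gamma$ be a geodesic ray in $\HH$ with projection $\bar\gamma$, and let $h=\lim(d(\gamma(t),\cdot)-t)$. As a function on $\R^2$, $h$ is $1$-Lipschitz for the norm, and $h(\bar\gamma(t))=-t$. So $\bar\gamma$ is a geodesic ray, and $h\le\lim(\|\bar\gamma(t)-\cdot\|-t)$. The opposite inequality holds because projection does not increase distances. Conversely, every geodesic ray in the plane lifts to a geodesic ray in $\HH$.
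\end{proof}

\subsection{The reduced boundary}
The \emph{reduced boundary} is the quotient of $\de_h\HH$ that identifies horofunctions with bounded difference. For polygonal norms it is in bijection with the set of orbits \cite[\S6.3]{FNG}.

\begin{proposition}
For every norm, $\HH$ acts trivially on the reduced boundary. For the norm of Example~\ref{ex:stadium}, one point of the reduced boundary contains uncountably many orbits.
\end{proposition}

\begin{proof}
The first claim holds because $|h(u-w)-h(u)|\le\|w\|$. In Example~\ref{ex:stadium}, each $g_\kappa$ differs from $\max\{0,y\}$ by a bounded function, so all these horofunctions are identified. A translation changes the potential by an affine function, so it preserves the profile. Different values of $\kappa$ therefore give different orbits.
\end{proof}

\end{document}
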